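\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Div}{div}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\og}{\overline{g}}
\newcommand{\oc}{\overline{\chi}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{section}

\begin{document}

\title[Sharpness of obstructions for quasi-Einstein metrics]{Sharpness of the topological obstructions for quasi-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the dimensional parameter $m$ lies outside the interval $(2-n,0)$, then a closed $n$-manifold with a nontrivial quasi-Einstein metric has finite fundamental group and admits positive scalar curvature. We show that the first obstruction fails for every $m$ inside this interval and every $n\geq3$. For $m$ near either endpoint, we use a gluing construction to produce quasi-Einstein metrics on connected sums of copies of $S^1\times S^{n-1}$ and, when $n\geq 8$, on connected sums of tori. Thus closed quasi-Einstein manifolds can have nonabelian free fundamental group, and need not admit any metric of positive scalar curvature.
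\end{abstract}
\maketitle

\section{Introduction}

A Riemannian metric $g$ on a manifold $M^n$ is quasi-Einstein if
\begin{equation}\label{eqn:qe}
\Ric+\nabla^2\phi-\frac1m\,d\phi\otimes d\phi=\lambda g
\end{equation}
for a function $\phi$ and constants $m\in\bR\cup\{\pm\infty\}$ and $\lambda\in\bR$. The solution is \emph{trivial} if $\phi$ is constant, which is required by convention when $m=0$. Conformally Einstein metrics, gradient Ricci solitons and the bases of Einstein warped products all arise in this way.

There are two existence problems for \eqref{eqn:qe}. One may fix the metric and look for $\phi$, or one may fix only the manifold. Case~\cite{CaseSharp} gives sharp obstructions for the first problem when the metric is generic, and notes that the second is understood only in dimensions $n\leq2$. This article concerns the second problem for closed manifolds.

A nontrivial closed solution has $\lambda>0$, and when $m>0$ it is subject to the two classical obstructions to positive Einstein metrics. The fundamental group is finite~\cite{Lott,Qian}, and the manifold admits positive scalar curvature~\cite{CSW,Ivey}. Case's duality $m\leftrightarrow 2-n-m$ carries both statements over to $m\leq 2-n$; see~\cite{CaseSMMS}. This leaves the interval
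\begin{equation}\label{eqn:window}
2-n<m<0,
\end{equation}
which the duality maps to itself. The comparison geometry for negative $m$ developed by Wylie and Yeroshkin~\cite{WY} requires $m\leq1-n$, and so does not apply. To our knowledge, it has not been decided whether either obstruction persists in the range \eqref{eqn:window}. Examples with negative $m$ and infinite fundamental group are known when $d\phi$ is replaced by a one-form which is not exact~\cite{CD,Lim}, but these do not solve \eqref{eqn:qe}.

The purpose of this article is to show that neither obstruction persists. We prove the following, always with $n\geq 3$ and $\lambda>0$.
\begin{enumerate}
\item For every $m$ in \eqref{eqn:window}, there is a closed quasi-Einstein $n$-manifold with infinite fundamental group. Hence the analogue of Myers' finiteness theorem holds \emph{if and only if} $m\notin(2-n,0)$ (Theorem~\ref{thm:myers}).
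\item If $k$ is large and $m$ in \eqref{eqn:window} is close enough to either endpoint, then $\#_k(S^1\times S^{n-1})$ is quasi-Einstein (Theorem~\ref{thm:gluing}).
\item If also $n\geq8$, then the connected sum of $k$ tori is quasi-Einstein (Theorem~\ref{thm:gluing}). By a theorem of Gromov and Lawson~\cite{GL}, this manifold admits no metric of positive scalar curvature.
\end{enumerate}

The first result adapts B\"ohm's oscillation argument~\cite{Bohm} to a fiber of negative dimension. The other two use a mechanism which is special to \eqref{eqn:window}. In a suitable conformal scale, the equation becomes the Einstein equation coupled to a scalar field whose kinetic term has the opposite of the usual sign. It then has the wormhole of Ellis~\cite{Ellis}, Bronnikov~\cite{Bronnikov} and Giddings--Strominger~\cite{GS} as a blow-up limit, and we use this wormhole as a neck for connected sums. A small flat torus can be inserted between two necks because the renormalized energy of the scalar field on it, a Madelung constant, is positive in high dimensions.

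The weighted-space method that we use is standard in gluing problems. Balancing by means of Green's functions appears in the work of Kapouleas~\cite{Kap}, and a lattice sum governs the gluing problem studied by Brendle and Kapouleas~\cite{BK}.

Section~\ref{sec:bg} recalls the known obstructions and introduces the conformal scale just mentioned. Section~\ref{sec:periodic} proves the first result. Section~\ref{sec:wormhole} establishes the linear rigidity of the wormhole, which Section~\ref{sec:gluing} uses to prove the other two. Section~\ref{sec:conclusion} discusses what remains open.

\section{Background}\label{sec:bg}

\subsection{Quasi-Einstein metrics}

All manifolds are connected and have dimension $n\geq3$. For finite $m\neq0$, define $v>0$ by $v^m=e^{-\phi}$. Then \eqref{eqn:qe} is equivalent to
\begin{equation}\label{eqn:qev}
\Ric-mv^{-1}\nabla^2v=\lambda g,\qquad v\Delta v+(m-1)|\nabla v|^2+\lambda v^2=\mu ,
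\end{equation}
where the existence of the constant $\mu$ follows from the Bianchi identity~\cite{KK}. On a closed manifold, the maximum principle applied to the second equation shows that $\lambda>0$ implies $\mu>0$, and that both are positive if $v$ is not constant.

We use two operations on solutions of \eqref{eqn:qev}, both of which are checked by substitution (cf.~\cite{CaseSMMS}). The first is the \emph{duality}
\begin{equation}\label{eqn:duality}
(g,v,m,\lambda,\mu)\longmapsto(v^{-2}g,\;v^{-1},\;2-n-m,\;\mu,\;\lambda).
\end{equation}
For the second, let $(F^k,g_F)$ satisfy $\Ric=\mu g_F$. Then
\begin{equation}\label{eqn:fiber}
(M\times F,\ g+v^2g_F,\ v)\ \text{ solves \eqref{eqn:qev} with constants }(m-k,\lambda,\mu).
\end{equation}

The known obstructions may be collected as follows.

\begin{prop}\label{prop:known}
Let $M^n$ be a closed manifold with a solution of \eqref{eqn:qe} such that $\lambda>0$ and $m\notin(2-n,0)$. Then $\pi_1(M)$ is finite and $M$ admits a metric of positive scalar curvature.
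\end{prop}

\begin{proof}
By \eqref{eqn:duality} we may assume $0\leq m\leq\infty$, and the case $m=0$ is classical. Otherwise $\Ric+\nabla^2\phi\geq\lambda g$, so $\pi_1(M)$ is finite~\cite{Lott}. If $m>1$, then $g$ itself has positive scalar curvature~\cite{CSW,Ivey}. If $0<m\leq1$, set $\gamma=4(n-1)/(n-2)$. The trace of \eqref{eqn:qe} gives
\[ e^{\phi/\gamma}(-\gamma\Delta+R)e^{-\phi/\gamma}=n\lambda+(m^{-1}-\gamma^{-1})|\nabla\phi|^2>0, \]
so $g$ is conformal to a metric of positive scalar curvature.
\end{proof}

\subsection{The self-dual scale}

Suppose now that $m$ lies in \eqref{eqn:window}, and write
\[ \nu=n-2,\qquad \Lambda=n-1,\qquad m=-\nu s,\qquad \ve=\sqrt{\nu s(1-s)}, \]
so that $0<s<1$. Define
\begin{align*}
V(\chi)&=\Lambda\big((1-s)e^{2s\chi/\ve}+se^{-2(1-s)\chi/\ve}\big),\\
W(\chi)&=\tfrac{\nu}{2}V'(\chi)=\ve\Lambda\big(e^{2s\chi/\ve}-e^{-2(1-s)\chi/\ve}\big).
\end{align*}

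\begin{lem}\label{lem:scale}
A pair $(\tilde g,v)$ solves \eqref{eqn:qev} with $\lambda=\mu=\Lambda$ if and only if $g=v^{-2s}\tilde g$ and $\chi=\ve\log v$ solve
\begin{equation}\label{eqn:system}
\Ric+d\chi\otimes d\chi=V(\chi)g,\qquad \Delta\chi+W(\chi)=0 .
\end{equation}
\end{lem}

\begin{proof}
Put $f=\log v$ and $D=\tilde\Delta f+m|df|_{\tilde g}^2$. The second equation in \eqref{eqn:qev} reads $D=\mu v^{-2}-\lambda$. The claim follows from the transformation laws
\[ \Ric=\widetilde{\Ric}-mv^{-1}\tilde\nabla^2v-\ve^2df\otimes df+sD\tilde g,\qquad \Delta f=v^{2s}D. \qedhere \]
\end{proof}

For any pair $(g,\chi)$, the tensor $E=\Ric+d\chi\otimes d\chi-Vg$ satisfies
\[ \Div E-\tfrac12d\tr E=(\Delta\chi+W)\,d\chi . \]
Consequently, for any vector field $\Xi$,
\begin{equation}\label{eqn:bianchi}
E=\tfrac12\mathcal L_\Xi g\ \text{ and }\ \Delta\chi+W=0\quad\Longrightarrow\quad\Delta\Xi+\Ric(\Xi)=0 .
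\end{equation}

\section{The Sharp Range in Myers' Theorem}\label{sec:periodic}

We first construct periodic solutions. They are small perturbations of a singular sine cone, closed up near its two tips.

\begin{prop}\label{prop:periodic}
Let $m<0$ and $2<m+n<10$, and let $N^{n-1}$ be a closed Einstein manifold of positive scalar curvature. Then $S^1\times N$ carries a solution of \eqref{eqn:qev} with $\lambda,\mu>0$.
\end{prop}

\begin{proof}
Set $d=m+n-1\in(1,9)$ and scale $g_N$ so that $\Ric=(d-1)g_N$. We take $\lambda=d$ and $\mu=d-1$, and look for functions $a(t)>0$ and $x(t)$ such that
\[ g=dt^2+a^2e^{-2mx/d}g_N,\qquad v=ae^{(n-1)x/d} \]
is a solution. Let $p=da/dt$ and $y=a^2$, and let a dot denote the derivative with respect to $\tau$, where $d\tau=dt/a$. Put $\beta=-(n-1)m/d^2>0$ and
\begin{gather*}
f(x)=e^{-2(n-1)x/d}-e^{2mx/d},\qquad U(x)=\tfrac1d\big((n-1)e^{2mx/d}+me^{-2(n-1)x/d}\big),\\
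\mathcal H=\tfrac{\beta}{d-1}\dot x^2+1-U(x).
\end{gather*}
Then \eqref{eqn:qev} is equivalent to the system
\begin{equation}\label{eqn:ode}
\dot y=2py,\qquad \dot p=\beta\dot x^2-y,\qquad \ddot x+(d-1)p\dot x=(d-1)f(x),
\end{equation}
together with the constraint $p^2+y+\mathcal H=1$. Since $U'=2\beta f$, we have $\dot{\mathcal H}=-2\beta p\dot x^2$, and so the constraint is preserved.

Observe that $xf(x)<0$ for $x\neq0$ and that $f'(0)=-2$. Thus $U$ has its maximum $1$ at $x=0$. It tends to $-\infty$ as $x\to-\infty$ and to $0$ as $x\to\infty$. The sublevel sets $\{\mathcal H\leq \mathcal H_0\}$ with $\mathcal H_0<1$ are therefore compact in the $(x,\dot x)$-plane.

For $y_0\in[0,1)$, consider the solution with
\[ p(0)=\dot x(0)=0,\qquad y(0)=y_0,\qquad x(0)<0,\qquad U(x(0))=y_0 . \]
It never meets the invariant set $x=\dot x=0$, so every zero of $\dot x$ is simple.

If $y_0=0$, then $y\equiv0$, and $p$ is positive and increasing for $\tau>0$. Hence $\mathcal H$ decreases, and LaSalle's principle gives $(x,\dot x,p)\to(0,0,1)$. The limiting linear equation
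\[ \ddot x+(d-1)\dot x+2(d-1)x=0 \]
is oscillatory because $0<d-1<8$. By Sturm comparison, $\dot x$ has infinitely many zeros.

Choose $\tau_1>0$ with $\mathcal H(\tau_1)<1/(2d)$ on this solution. For all small $y_0>0$ we still have $\mathcal H(\tau_1)<1/(2d)$ and $p(\tau_1)>0$. As long as $p\geq0$ after time $\tau_1$, the function $\mathcal H$ does not increase, so the solution stays bounded and
\[ \dot p=\beta\dot x^2+\mathcal H+p^2-1\leq d\,\mathcal H+p^2-1\leq p^2-\tfrac12 . \]
Since $y\leq 1$ and $\dot y=2py$, the function $p$ cannot remain above $1/2$. Hence it has a first zero $T>\tau_1$, and this zero is simple. It follows that $T$ depends continuously on $y_0$, and $T\to\infty$ as $y_0\to0$.

The number of zeros of $\dot x$ in $(0,T)$ tends to infinity as $y_0\to0$. It is locally constant near any $y_0$ for which $\dot x(T)\neq0$. Hence $\dot x(T)=0$ for some $y_0>0$. By uniqueness for \eqref{eqn:ode}, the functions $x$ and $y$ are then even about both $\tau=0$ and $\tau=T$, and so they are periodic.
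\end{proof}

The two operations of Section~\ref{sec:bg} now cover the entire interval.

\begin{thm}\label{thm:myers}
Let $n\geq3$ and $m\in\bR\cup\{\pm\infty\}$. There is a closed $n$-manifold with infinite fundamental group and a solution of \eqref{eqn:qe} with $\lambda>0$ if and only if $2-n<m<0$.
\end{thm}

\begin{proof}
Necessity is Proposition~\ref{prop:known}, so assume \eqref{eqn:window}.

If $m>-8$, then $\hat m=2-n-m$ is negative and $2<\hat m+n<10$. Proposition~\ref{prop:periodic} and \eqref{eqn:duality} give a solution on $S^1\times S^{n-1}$.

If $m\leq-8$, choose an integer $k\geq2$ with $-1\leq m+k<0$. Since $m+n>2$, we have $n-k\geq3$ and $2-(n-k)<m+k$. The previous case gives a solution on $S^1\times S^{n-k-1}$ with parameter $m+k$. Applying \eqref{eqn:fiber} with $F=S^k$ completes the proof.
\end{proof}

\section{The Wormhole}\label{sec:wormhole}

At small scales $V$ and $W$ are negligible, and \eqref{eqn:system} becomes
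\begin{equation}\label{eqn:vacuum}
\Ric+d\chi\otimes d\chi=0,\qquad\Delta\chi=0 .
\end{equation}
Set $c=\sqrt{(n-1)/\nu}$ and $\omega=\Vol(S^{n-1})$. The \emph{wormhole of size $\rho$} is the solution of \eqref{eqn:vacuum} on $\bR^n\setminus\{0\}$ given by
\begin{equation}\label{eqn:wormhole}
g=(1+z^2)^{2/\nu}dx^2,\qquad\chi=\mathrm{const}\pm2c\arctan z,\qquad z=(\rho/|x|)^\nu .
\end{equation}
Inversion in the \emph{waist} $|x|=\rho$ is an isometry exchanging the two asymptotically Euclidean ends. The limits of $\chi$ at these ends differ by $\pi c$, and the flux of $\nabla\chi$ through the waist has size $2c\nu\omega\rho^\nu$.

Let $K\subset O(n)$ be the group of signed permutation matrices which preserve the first coordinate axis. It fixes no nonzero Killing field of $\bR^n$. Throughout, we use the weight
\[ \delta=\nu-\tfrac12, \]
and $\Delta_L$ denotes the Lichnerowicz Laplacian, with principal part $\nabla^*\nabla$.

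The next proposition is a linear counterpart of the uniqueness theorem of Yazadjiev~\cite{Yaz}. We prove it with the Bochner--Kato identity familiar from monotonicity formulas for harmonic functions (cf.~\cite{Colding}).

\begin{prop}\label{prop:kernel}
On the wormhole of size one, let $r=\max(|x|,|x|^{-1})$. Let $h$ be a $K$-invariant symmetric two-tensor and $\eta$ a $K$-invariant function such that $|h|+r|d\eta|=O(r^{-\delta})$. Put $Y=\nabla\eta-h(\nabla\chi)+\frac12(\tr h)\nabla\chi$, and suppose that
\[ \tfrac12\Delta_Lh+d\chi\otimes d\eta+d\eta\otimes d\chi=0,\qquad\Div Y=0 . \]
If $Y$ has zero flux through the waist, then $h=0$ and $\eta$ is constant.
\end{prop}

\begin{proof}
By interior estimates, the decay assumption extends to all derivatives. With $t=\log|x|$ and a suitable normalization of $\chi$,
\[ g=R^2(dt^2+g_S),\qquad R^\nu=2\cosh\nu t,\qquad\cos(\chi/c)=\sech\nu t,\qquad \sin(\chi/c)=\tanh\nu t . \]
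We use the following fact twice. If $j\geq1$ and
\begin{equation}\label{eqn:mode}
(\sech(\nu t)\,y')'=j(j+\nu)\sech(\nu t)\,y,\qquad y=O\big(e^{(\nu+1/2)|t|}\big),
\end{equation}
then $y=0$. Indeed, at each end a nonzero solution of the equation behaves like $e^{(\nu+j)|t|}$ or $e^{-j|t|}$. So $y$ decays at both ends, and the maximum principle applies.

\emph{Step 1: the gauge.} Let $\Xi=\Div h-\frac12d\tr h$. The linearization of $\Ric+d\chi\otimes d\chi$ in the direction $(h,\eta)$ equals $\frac12\mathcal L_\Xi g$, and that of $\Delta\chi$ vanishes. Linearizing \eqref{eqn:bianchi} gives $\Delta\Xi+\Ric(\Xi)=0$. Since $\Ric\leq0$, the function $|\Xi|^2$ is subharmonic. It decays, so $\Xi=0$. Thus $(h,\eta)$ solves the linearization of \eqref{eqn:vacuum}.

\emph{Step 2: the length of $d\chi$.} Consider any solution of \eqref{eqn:vacuum} with $d\chi\neq0$, and put $f=|d\chi|^{1/c^2}$. The Bochner formula gives
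\[ \Delta f+c^{-2}|d\chi|^2f=c^{-2}f\big(|\mathrm{II}_0|^2+c^{-2}|\nabla^\top\log|d\chi||^2\big), \]
where $\mathrm{II}_0$ is the tracefree second fundamental form of the level sets of $\chi$. The right side vanishes to second order at the wormhole. The function $\cos(\chi/c)$ is annihilated by $\Delta+c^{-2}|d\chi|^2$.

On the wormhole, $P=f-f_0\cos(\chi/c)$ vanishes identically for a constant $f_0>0$. Its linearization $\dot P$ therefore satisfies $\Delta\dot P+c^{-2}|d\chi|^2\dot P=0$, and it is bounded by the decay assumption. Expand $\cosh(\nu t)\dot P$ in spherical harmonics. Each coefficient of degree $j\geq1$ satisfies \eqref{eqn:mode}. Hence $\dot P$ is a linear combination of $\sech\nu t$ and $\tanh\nu t$.

Up to nonzero factors, these two functions are the values of $\dot P$ for the scaling $(2g,0)$ and the shift $(0,1)$. After subtracting multiples of these two solutions, we may assume that $\dot P=0$.

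\emph{Step 3: the level sets.} Subtract a Lie derivative so that $\eta=0$ and the mixed components of $h$ vanish. This does not change $\dot P$, so $h(\partial_t,\partial_t)=0$ as well. Thus $h=R^2\kappa$, where $\kappa=\kappa(t)$ is a tensor on $S^{n-1}$. The linearized scalar, Codazzi and tangential equations are
\[ \tr\kappa'=0,\qquad\Div\kappa'=0,\qquad\kappa''+\nu\tanh(\nu t)\kappa'=2\big(D\!\Ric_{g_S}(\kappa)-\nu\kappa\big). \]
Differentiating the last of these, we find that $y=\cosh(\nu t)\kappa'$ satisfies
\[ (\sech(\nu t)\,y')'=\sech(\nu t)(\nabla^*\nabla+2)y . \]
On transverse tracefree tensors, the eigenvalues of $\nabla^*\nabla+2$ are $j(j+\nu)$ with $j\geq2$. There are no such tensors when $n=3$.

The tensor $\kappa'/(2R)$ is the linearization of $\mathrm{II}_0$, which is unaffected by the subtractions made so far. Computed from the original pair $(h,\eta)$, it is $O(r^{-1/2})$. Hence \eqref{eqn:mode} applies to each coefficient of $y$, and $\kappa'=0$. So $\kappa$ is an infinitesimal Einstein deformation of the round sphere, and it is therefore a Lie derivative of $g_S$; see~\cite[Chapter~12]{Besse}.

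\emph{Step 4: conclusion.} We have shown that the original pair has the form
\[ (h,\eta)=(\mathcal L_\xi g,\xi\chi)+a_1(2g,0)+a_2(0,1). \]
Only the middle term contributes to the flux of $Y$, so $a_1=0$. By averaging, we may take $\xi$ to be $K$-invariant. Euclidean annuli have no invariant Killing fields, so Korn's inequality on dyadic annuli gives $\xi=O(r^{1-\delta})$. Moreover, $\Xi=0$ means that $\Delta\xi+\Ric(\xi)=0$.

If $n\geq4$, then $\xi$ decays. If $n=3$, the Cartesian components of $\xi$ on each end are odd functions of size $O(r^{1/2})$ whose Euclidean Laplacians are $O(r^{-7/2})$, so they also decay. As in Step~1, we conclude that $\xi=0$.
\end{proof}

\section{Quasi-Einstein Connected Sums}\label{sec:gluing}

We now use the wormhole to join spheres and tori.

\begin{thm}\label{thm:gluing}
Let $n\geq3$. For every sufficiently large integer $N$, there is an $m_0>0$ with the following property. If $-m_0<m<0$ or $2-n<m<2-n+m_0$, then each of the following manifolds carries a nontrivial solution of \eqref{eqn:qe} with $\lambda>0$:
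\begin{enumerate}
\item[(i)] the connected sum $\#_{N-1}(S^1\times S^{n-1})$;
\item[(ii)] the connected sum $\#_NT^n$, provided $n\geq8$.
\end{enumerate}
\end{thm}

By Lemma~\ref{lem:scale} and \eqref{eqn:duality}, it suffices to solve \eqref{eqn:system} on these manifolds for all small $s>0$. In this limit $s$ is comparable to $\ve^2$. Where $\chi$ is of order one we have $W\approx\ve\Lambda$, so a sphere on which $\chi$ is of order one produces a definite flux of $\nabla\chi$. This flux passes through the necks and is absorbed by spheres on which $\chi$ is of order $\ve$.

\subsection{The pieces}

Let $\Gamma(r)=r^{-\nu}/(\nu\omega)$ be the Euclidean Green's function, and set
\[ q=\Lambda\Vol(S^n)/N . \]
On each piece, $r$ denotes the distance to the nearest marked point. The following lemma describes the absorbing spheres.

\begin{lem}\label{lem:absorber}
Mark either one point or two antipodal points $p_i$ of the unit sphere $S^n$. If $q$ is small, there is a function $u$, invariant under the isometries preserving the marked set, such that
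\[ \Delta u+\Lambda(1-e^{-2u})=-q\sum\delta_{p_i},\qquad u=q\Gamma(r)+O(r^{1-\nu}) . \]
Moreover, $\Delta+2\Lambda e^{-2u}$ has trivial kernel on $C^\infty(S^n)$.
\end{lem}

\begin{proof}
The eigenvalues of $-\Delta$ are $0,n,2n+2,\dotsc$, so $\Delta+2\Lambda$ is invertible. Since $0<\delta<\nu$, its inverse is bounded from $r^{-\delta-2}L^\infty$ to $r^{-\delta}L^\infty$. Let $(\Delta+2\Lambda)u_0=-\sum\delta_{p_i}$ and write $u=qu_0+f$. We must solve
\[ (\Delta+2\Lambda)f=\Lambda(e^{-2u}-1+2u). \]
If $|f|\leq qr^{-\delta}$, then $-Cq\leq u\leq Cqr^{-\nu}$, and hence
\begin{equation}\label{eqn:small}
|e^{-2u}-1|\leq C\min(1,|u|)\leq Cq^{1/\nu}r^{-1}.
\end{equation}
So the right side of the equation is $O(q^{1+1/\nu}r^{-\nu-1})$, and its derivative with respect to $f$ is $O(q^{1/\nu}r^{-1})$. For small $q$, the contraction principle gives a unique solution in this ball, which is therefore invariant. Since $\Delta u$ is bounded away from the marked set, integrating the radial equation gives the expansion. Finally, \eqref{eqn:small} shows that $\Delta+2\Lambda e^{-2u}$ is a small perturbation of $\Delta+2\Lambda$ between the spaces above.
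\end{proof}

Fix $N\geq3$ so large that Lemma~\ref{lem:absorber} applies. Define two length scales $\rho\ll\ell\ll1$ by
\[ 2c\nu\omega\rho^\nu=\ve q,\qquad\ell=\ve^{1/(n-1)} . \]
With $z=(\rho/r)^\nu$, the first relation says that $2cz=\ve q\Gamma(r)$.

We use three types of pieces. Each has a metric $g_0$, a constant $L$ called its \emph{level}, and a function $u$.
\begin{itemize}
\item[$A$:] The unit sphere, with $L=0$ and with $u$ as in Lemma~\ref{lem:absorber}.
\item[$B$:] The round sphere in $\bR^2\oplus\bR^{n-1}$ with $\Ric(g_0)=V(L)g_0$. We mark the vertices $p_i$ of a regular $N$-gon in $\bR^2$. The function $u$ has mean zero and solves $\Delta u=q\sum\delta_{p_i}-Nq/\Vol(g_0)$.
\item[$T$:] The torus $T_{\alpha,\beta}=(\bR/\alpha\bZ)\times(\bR/\beta\bZ)^{n-1}$, with lengths multiplied by $\ell$. We mark $0$ and the center $p=\frac12(\alpha,\beta,\dotsc,\beta)$. Here $u=q\ell^{-\nu}G$, where $G$ has mean zero and solves $\Delta G=\delta_p-\delta_0$ on $T_{\alpha,\beta}$.
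\end{itemize}

\begin{conv}
The parameters $(\alpha,\beta)$ range over a compact set which is fixed in Section~\ref{sec:balance}. Constants may depend on this set, on $n$ and on $N$, but not on $\ve$. Pointwise estimates for the approximate solution also hold after applying $r\nabla$ any number of times.
\end{conv}

Near each marked point we can write $u=\pm q\Gamma+u_*+H$, where $u_*$ is a constant. On the spheres we take $u_*=0$, and $H=O(r^{1-\nu})$. On the tori we take $H=O(r^2\ell^{-n})$; there is no linear term because $G$ is even. We call the point \emph{positive} or \emph{negative} according to the sign.

Every neck joins a negative point to a positive point. In case (i), we take two copies of $B$ and join corresponding vertices through a copy of $A$ with two marked points. In case (ii), we take one copy of $B$. We join each vertex to the point $0$ of a copy of $T$, and join the point $p$ of that torus to a copy of $A$ with one marked point.

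The levels of $B$ and $T$ are fixed by requiring that $L+\ve u_*$ drop by $\pi c$ across each neck, from the negative point to the positive point. Thus they are within $O(\ell)$ of $\pi c$ or $2\pi c$, and the radius of $B$ is $1+O(\ve)$.

The configuration is invariant under the product of the dihedral group of the $N$-gon with the signed permutations of $\bR^{n-1}$. In case (i), we also include the reflection exchanging the two copies of $B$. The stabilizer of each neck is $K$. \emph{From now on, all tensors are assumed to be invariant.}

\subsection{The approximate solution}

Fix a small $r_0>0$. Let $\zeta$ be a radial cutoff which equals one near the marked points and is supported in $r\leq r_0$ on the spheres and in $r\leq r_0\ell$ on the tori. Let $\zeta_\rho$ be a radial cutoff which equals one for $r\leq2\rho$ and vanishes for $r\geq3\rho$. Using normal coordinates at the marked points, define
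\begin{align*}
\og&=(1+\zeta z^2)^{2/\nu}\big(g_0+\zeta_\rho(dx^2-g_0)\big),\\
\oc&=L+\ve u\pm2c\,\zeta(\arctan z-z)-\ve\zeta_\rho H .
\end{align*}
For $r\leq2\rho$ this is exactly \eqref{eqn:wormhole}. We remove the balls $r<\rho$ and glue by the inversion. This gives a smooth pair $(\og,\oc)$ on the manifold $M$ in (i) or (ii). From now on, $A$, $B$ and $T$ denote the regions of $M$ bounded by the waists.

On $A$ we have $\oc/\ve\geq C^{-1}r^{-\nu}-C$, while on $B$ and $T$ we have $C^{-1}\leq\oc\leq C$. Evaluating at $\oc$, we obtain
\begin{equation}\label{eqn:potentials}
V=\Lambda+O(\ve),\quad V'=O(\ve),\quad W=O(\ve),\quad W'=\begin{cases}O(1)&\text{on }A,\\O(\ve^2)&\text{on }B\text{ and }T.\end{cases}
\end{equation}

For $g=\og+h$ and $\chi=\oc+\eta$, let $\Xi^k=g^{ij}(\Gamma_{ij}^k-\overline\Gamma{}_{ij}^k)$ be the DeTurck vector field. Define $\Phi=(\Phi_1,\Phi_2)$ by
\begin{align*}
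\Phi_1(h,\eta)&=\Ric(g)+d\chi\otimes d\chi-V(\chi)g-\tfrac12\mathcal L_\Xi g,\\
\Phi_2(h,\eta)&=\big(\Delta_g\chi+W(\chi)\big)\dvol_g/\dvol_{\og}.
\end{align*}
With $Y$ defined as in Proposition~\ref{prop:kernel}, the linearization at zero is
\begin{align*}
D\Phi_1(h,\eta)&=\tfrac12\Delta_Lh+d\oc\otimes d\eta+d\eta\otimes d\oc-Vh-V'\eta\,\og,\\
D\Phi_2(h,\eta)&=\Div Y+W'\eta+\tfrac12W\tr h .
\end{align*}

We use the weight
\[ w=\sqrt{\ell r}\,z=\theta(\rho/r)^\delta,\qquad\theta=\sqrt{\ell\rho}. \]
Let $\|F\|_j$ be the supremum of $w^{-1}$ times the scale-invariant $C^{j,1/2}$ norm of $F$ on balls of radius comparable to $r$. Set
\begin{align*}
\|(h,\eta)\|&=\|h\|_2+\|r\,d\eta\|_1+\sup_{A\cap\{r\geq r_0\}}|\eta|/w,\\
\|(F,f)\|'&=\|r^2F\|_0+\|r^2f\|_0+\frac1{\ve\theta}\Big(\Big|\int_Bf\Big|+\Big|\int_Tf\Big|\Big).
\end{align*}
Terms involving $T$ are omitted in case (i). Integrating $d\eta$ shows that, when $\|(h,\eta)\|\leq1$,
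\begin{equation}\label{eqn:eta}
|\eta|\leq Cw\ \text{ on }A,\qquad|\eta|\leq C\theta\ \text{ on }M .
\end{equation}
Note also that $\ve\leq C\rho\ll\theta$, and that $r^2\ve\theta\leq C\sqrt\rho\,w$ everywhere.

\begin{lem}\label{lem:error}
We have $\|\Phi(0)\|'\leq C$. Moreover, on any fixed bounded set, the remainder $Q(\psi)=\Phi(\psi)-\Phi(0)-D\Phi(\psi)$ has Lipschitz constant $O(\sqrt\ell)$.
\end{lem}

\begin{proof}
Near a marked point of a sphere, $g_0-dx^2=O(r^2)$ and $\ve H=O(rz)$. Since the wormhole solves \eqref{eqn:vacuum}, it follows that $r^2\Phi(0)=O(\rho)$ for $r\leq3\rho$. For $r\geq3\rho$, the same fact gives
\[ \Ric(\og)+d\oc\otimes d\oc=\Ric(g_0)+O(z^2/r),\qquad\Delta_{\og}\oc=\ve\Delta_{g_0}u+O(z^2/r). \]
The definitions of $g_0$ and $u$ give
\[ V(\oc)\og=\Ric(g_0)+O(z^2),\qquad W(\oc)=-\ve\Delta_{g_0}u+O(\ve^2). \]
Since $\ve\leq Cz$, we conclude that on the spheres
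\[ r^2|\Phi(0)|\leq Crz^2\leq C\sqrt{\rho/\ell}\;w . \]
On a torus, $g_0$ is flat, $\ve H=O(r^2/\ell)$, and $\ell\leq Cz$. The same computation gives
\begin{equation}\label{eqn:toruserror}
r^2|\Phi(0)|\leq Cr^2z/\ell=C(r/\ell)^{3/2}w .
\end{equation}

The flux of $\nabla\oc$ through each waist is exactly $\ve q$, and $Nq=\Lambda\Vol(S^n)$. By the divergence theorem,
\[ \int_B\Phi_2(0)=-\ve Nq+\int_BW=O(\ve^2),\qquad\int_T\Phi_2(0)=\int_TW=O(\ve\ell^n). \]
Both are $o(\ve\theta)$, which proves the first claim.

Since $w\leq\theta$, the nonlinear terms which do not involve derivatives of $V$ have Lipschitz constant $O(\theta)$. By \eqref{eqn:potentials} and \eqref{eqn:eta}, so do the remaining terms on $B$ and $T$. On $A$ we have $|\eta|/\ve\leq C\sqrt\ell\,r^{-\delta}$, so the lower bound on $\oc/\ve$ persists for $\chi/\ve$. The largest term there is $W''\eta^2$, and
\[ |W''\eta|\leq C\sqrt\ell\,r^{-\delta}\big(e^{-r^{-\nu}/C}+\ve^4\big)\leq C\sqrt\ell . \]
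Finally, the divergence theorem writes the integrals of $Q_2$ over $B$ and $T$ as the nonlinear parts of the fluxes through the waists and of $\int W\dvol_g$. These have Lipschitz constant $O(\ve\theta^2)$.
\end{proof}

\subsection{Solving the equation up to two parameters}

The only approximate kernel consists of the invariant parallel tensors on the tori. To account for it, choose an invariant bump function $\sigma\geq0$ on $T_{\alpha,\beta}$, supported away from the marked points and depending smoothly on $(\alpha,\beta)$. In coordinates which are orthonormal for $g_0$, put
\[ \tau_1=\sigma\,dx_1^2,\qquad\tau_2=\sigma\sum_{j\geq2}dx_j^2 \]
on every torus. For $b\in\bR^2$, write $b\cdot\tau=(b_1\tau_1+b_2\tau_2,0)$. Since $w$ is comparable to $\ell^2$ on the support of $\sigma$, the norm $\|b\cdot\tau\|'$ is comparable to $|b|$. In case (i) there is no $b$, and the orthogonality condition below is void.

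\begin{prop}\label{prop:linear}
For small $\ve$, the map $(\psi,b)\mapsto D\Phi(\psi)-b\cdot\tau$, restricted to those $\psi=(h,\eta)$ with $\int\langle h,\tau_j\rangle=0$ for $j=1,2$, is invertible. Its inverse is bounded independently of $\ve$.
\end{prop}

\begin{proof}
The map is Fredholm of index zero, so it suffices to prove a uniform lower bound. Suppose instead that there is a sequence with $\ve\to0$ and $\|\psi\|+|b|=1$ whose images tend to zero.

Choose base points $x$. Rescale lengths by $r(x)^{-1}$ and divide $\psi$ by $w(x)$. Subtract $\eta(x)$ from $\eta$, unless $x$ lies in $A$ with $r(x)$ bounded below. After passing to a subsequence, we obtain a limit on one of the spaces listed below, satisfying $|h|+r|d\eta|\leq Cr^{-\delta}$. The limiting equations follow from \eqref{eqn:potentials} and \eqref{eqn:eta}. The terms involving $d\oc$ survive only on the wormhole, because $r|d\oc|\leq Cz$. Since $\delta<\nu$, the singularities at the marked points are removable.

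\emph{A torus.} Here $\frac12\nabla^*\nabla h=b_1\tau_1+b_2\tau_2$ and $\Delta\eta=0$. Integration gives $b=0$. Then $h$ is parallel and invariant, so it vanishes by the orthogonality condition. Also $d\eta=0$. In particular, $b\to0$ along the sequence.

\emph{A sphere.} Here $\Delta_Lh=2\Lambda h$. On tracefree tensors $\Delta_L-2\Lambda=\nabla^*\nabla+2$ is positive, and $2\Lambda$ is not an eigenvalue on functions. Hence $h=0$. On $B$ we have $\Delta\eta=0$, so $d\eta=0$. On $A$ we have $\Delta\eta+2\Lambda e^{-2u}\eta=0$, so $\eta=0$ by Lemma~\ref{lem:absorber}.

\emph{The space $\bR^n\setminus\{0\}$.} The components of $h$ and $d\eta$ are harmonic, and are bounded by multiples of $r^{-\delta}$ and $r^{-\delta-1}$ respectively. They vanish because $\delta$ is not an integer.

\emph{A wormhole.} The integrals of $W'\eta+\frac12W\tr h$ over $B$ and $T$ are $o(\ve\theta)$, and so are the integrals of $D\Phi_2$. By symmetry, the flux of $Y$ through each waist of $B$ is therefore $o(\ve\theta)$. The integral over $T$ then gives the same bound for the remaining waists. Since $\ve$ is comparable to $\rho^\nu$, the limit has zero flux. Proposition~\ref{prop:kernel} gives $h=0$ and $d\eta=0$.

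As the base points were arbitrary, $(|h|+r|d\eta|)/w\to0$ uniformly on $M$, and $\eta/w\to0$ uniformly on $A$. The interior Schauder estimates now give $\|\psi\|\to0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:reduction}
For small $\ve$, there is a solution of $\Phi(\psi)=b\cdot\tau$ with $\|\psi\|+|b|\leq C$ which depends continuously on $(\alpha,\beta)$. If $b=0$, then $(\og+h,\oc+\eta)$ is a smooth solution of \eqref{eqn:system}.
\end{prop}

\begin{proof}
The first claim follows from Lemma~\ref{lem:error}, Proposition~\ref{prop:linear} and the contraction principle. The solution is smooth by elliptic regularity.

If $b=0$, then \eqref{eqn:bianchi} gives $\Delta\Xi+\Ric(\Xi)=0$ with respect to $g=\og+h$. Suppose that $\Xi\neq0$ along a sequence $\ve\to0$. Normalize so that $\sup|\Xi|/w=1$, and rescale at a point where the supremum is attained. Since $h=O(\theta)$, we obtain a nonzero solution of size $O(r^{-\delta})$ on one of the four limit spaces above.

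On $\bR^n\setminus\{0\}$, this is impossible as before. On the wormhole, it contradicts the maximum principle. On a torus, the limit is parallel. On a sphere, it has eigenvalue $2\Lambda$ for the Hodge Laplacian, so it is a Killing field. Neither the tori nor the spheres have nonzero invariant Killing fields. Hence $\Xi=0$ for small $\ve$.
\end{proof}

This proves case (i) of Theorem~\ref{thm:gluing}.

\subsection{Balancing the tori}\label{sec:balance}

In case (ii), it remains to choose $(\alpha,\beta)$ so that $b=0$. Let $P_t$ be the heat kernel of $T_{\alpha,\beta}$, and let $\mathcal V=\alpha\beta^{n-1}$ be its volume. Define
\[ \mE(\alpha,\beta)=2\int_0^\infty\big(P_t(0)-P_t(p)-(4\pi t)^{-n/2}\big)\,dt,\qquad\mathcal F=q^2\mathcal V\mE-\Lambda\mathcal V^2 . \]
The quantity $\mE$ is the renormalized Dirichlet energy of $G$.

\begin{lem}\label{lem:balance}
As $\ve\to0$, uniformly for $(\alpha,\beta)$ in compact sets,
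\[ \Big(2\mathcal V\int_{T_{\alpha,\beta}}\sigma\Big)\,\big(b_1,(n-1)b_2\big)\longrightarrow\big(\alpha\,\partial_\alpha\mathcal F,\ \beta\,\partial_\beta\mathcal F\big). \]
\end{lem}

\begin{proof}
Take a sequence along which $(\alpha,\beta)$ and $b$ converge. Rescale the torus by $\ell^{-1}$, and denote the resulting flat metric by $g_T$. Away from the marked points,
\[ \og=g_T+\ell^2h_0+O(\ell^4),\qquad d\oc=\ell q\,dG+O(\ell^3),\qquad h_0=\frac2\nu\Big(\frac{q\Gamma}{2c}\Big)^2\zeta\,g_T . \]
A subsequence of $\ell^{-2}h$ converges to a tensor $h_\infty=O(r^{-\delta})$ satisfying
\[ \tfrac12\nabla^*\nabla h_\infty+E_\infty=b_1\tau_1+b_2\tau_2,\qquad E_\infty=D\!\Ric(h_0)+q^2dG\otimes dG-\Lambda g_T . \]
By \eqref{eqn:toruserror}, $E_\infty=O(r^{-\nu})$ is integrable. Since $\delta<\nu$, the equation holds in the sense of distributions. Therefore $\int(b_1\tau_1+b_2\tau_2)=\int E_\infty$.

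Let $h_1$ be the tensor on $\bR^n\setminus\{0\}$ given by the formula for $h_0$ with $\zeta=1$. The wormhole equation at order $z^2$ reads $D\!\Ric(h_1)=-q^2d\Gamma\otimes d\Gamma$. The divergence theorem gives $\int_{\bR^n}D\!\Ric((1-\zeta)h_1)=0$. Hence
\[ \int E_\infty=q^2S-\Lambda\mathcal Vg_T,\qquad S=\lim_{a\to0}\Big(\int_{T_{\alpha,\beta}\cap\{r>a\}}dG\otimes dG-2\int_{\bR^n\cap\{r>a\}}d\Gamma\otimes d\Gamma\Big). \]

Near each marked point, $G$ differs from $\pm\Gamma$ by a harmonic function, and $d\Gamma$ is locally integrable. We therefore get the same limit $S$ if we smooth $G$ and $\Gamma$ by their heat flows instead of removing balls. By Fourier expansion,
\[ S_{jj}=-2\int_0^\infty t\,\Big(\partial_j^2P_t(0)-\partial_j^2P_t(p)+\frac{(4\pi t)^{-n/2}}{2t}\Big)\,dt . \]
If $a_j$ is the $j$-th side length, then $a_j\partial_{a_j}P_t=-P_t-2t\,\partial_j^2P_t$ at the points $0$ and $p$. It follows that $2S_{jj}=\mE+a_j\partial_{a_j}\mE$, and so
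\[ a_j\partial_{a_j}\mathcal F=2\mathcal V\big(q^2S_{jj}-\Lambda\mathcal V\big). \]
Taking $j=1$, and then summing over $j\geq2$, gives the result.
\end{proof}

The dimension restriction in Theorem~\ref{thm:gluing} enters only through the next lemma.

\begin{lem}\label{lem:madelung}
If $n\geq8$, then $\mE>0$. Moreover, on the curve $\mathcal V=1$ we have $\mE\to\infty$ both as $\alpha/\beta\to0$ and as $\alpha/\beta\to\infty$.
\end{lem}

\begin{proof}
Put $d=n-1\geq7$. Let $D_t\geq0$ be the difference between the values of the heat kernel of $(\bR/\beta\bZ)^d$ at the origin and at the center. The heat kernel of $\bR/\alpha\bZ$ is largest at the origin, where it is at least $(4\pi t)^{-1/2}(1+2e^{-\alpha^2/4t})$. Hence
\begin{equation}\label{eqn:lower}
\mE\geq\frac{I}{2\pi}\,\beta^{2-n}+4\int_0^\infty(4\pi t)^{-1/2}e^{-\alpha^2/4t}D_t\,dt,
\end{equation}
where
\[ I=\int_0^\infty x^{-1/2}\big(\vartheta_3^d-\vartheta_4^d-x^{-d/2}\big)\,dx \]
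and $\vartheta_2,\vartheta_3,\vartheta_4$ are the Jacobi theta constants with nome $y=e^{-\pi x}$. When $\alpha/\beta$ is small, the integral in \eqref{eqn:lower} is at least $C^{-1}\alpha^{2-n}$, as one sees by restricting to $\alpha^2\leq t\leq2\alpha^2$. It therefore suffices to show that $I>0$.

Applying Jacobi's inversion formulas on $(0,1)$ gives
\[ I=\int_1^\infty\Big(x^{-1/2}(\vartheta_3^d-\vartheta_4^d)+x^{(d-3)/2}(\vartheta_3^d-1-\vartheta_2^d)\Big)\,dx-\frac2{d-1}. \]
For $x\geq1$, the series expansions give
\[ \vartheta_3^d-\vartheta_4^d\geq4dy\geq28y,\qquad\vartheta_3^d-1\geq2dy\geq14y,\qquad\vartheta_2\leq2.004\,y^{1/4}<1 . \]
In particular, $\vartheta_2^d\leq\vartheta_2^7\leq130\,e^{-3\pi/4}y\leq13y$. Using $x^{-1/2}\geq e^{-(x-1)/2}$, we obtain
\[ I\geq\frac{28e^{-\pi}}{\pi+1/2}+\frac{e^{-\pi}}{\pi}-\frac13>0.332+0.013-\frac13>0 . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}(ii)]
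Use the coordinates $X=\log\mathcal V$ and $Z=\log(\alpha/\beta)$. By scaling,
\[ \mathcal F=q^2e^{2X/n}\mE_1(Z)-\Lambda e^{2X}, \]
where $\mE_1$ is the restriction of $\mE$ to the curve $\mathcal V=1$. By Lemma~\ref{lem:madelung}, $\mE_1$ is positive, and there are $Z_-<Z_+$ with $\mE_1'(Z_-)<0<\mE_1'(Z_+)$. Next choose $X_-<X_+$ so that, for all $Z\in[Z_-,Z_+]$, the derivative $\partial_X\mathcal F$ is positive at $X_-$ and negative at $X_+$. This rectangle is the compact set of parameters used above.

By Lemma~\ref{lem:balance}, the image of $b$ under an invertible matrix, depending continuously on $(X,Z)$, converges uniformly to $(\partial_X\mathcal F,\partial_Z\mathcal F)$. For small $\ve$, each component of this image therefore has opposite signs on the corresponding pair of sides of the rectangle. The Poincar\'e--Miranda theorem gives parameters for which $b=0$, and Proposition~\ref{prop:reduction} then gives a solution of \eqref{eqn:system}. As in case (i), the solution is nontrivial because $\chi$ changes by nearly $\pi c$ across each neck.
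\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Theorem~\ref{thm:gluing} rules out several other obstructions as well. In each dimension $n\geq3$, the first Betti numbers of closed nontrivial quasi-Einstein manifolds are unbounded, and their fundamental groups can have exponential growth. In dimension four, the manifold $\#_k(S^1\times S^3)$ is spin and has Euler characteristic $2-2k$. Thus the Hitchin--Thorpe inequality, which Klatt~\cite{Klatt} proved for closed spin quasi-Einstein manifolds with $m\geq1$, fails for some negative $m$.

We have not determined which manifolds admit quasi-Einstein metrics in the range \eqref{eqn:window}. The result on finiteness of the fundamental group is sharp in both $m$ and $n$. By contrast, our examples without positive scalar curvature require $n\geq8$ and $m$ near an endpoint. The stress of the scalar field is what allows a flat torus to occur, and other arrangements of necks produce other stresses. It would be interesting to know whether every closed manifold of dimension at least three is quasi-Einstein for some $m$ in \eqref{eqn:window}.

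\end{document}
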